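# Nested Cycles and the Span, Height, and Area of Planar Drawings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *nest* in a plane graph is a sequence of nested cycles in which consecutive cycles share at most one vertex. Nests underlie the standard linear lower bounds on the span and height of planar drawings, and the quadratic lower bounds on their area. We prove that they are the only cause of such bounds. For any family of $n$-vertex planar graphs, the following are equivalent: weakly leveled planar drawings of span $o(n)$, straight-line drawings of height $o(n)$, polyline grid drawings of area $o(n^2)$, and embeddings whose nests have size $o(n)$. We also show that a family has drawings of bounded height if and only if it has bounded pathwidth and embeddings with nests of bounded size. As a consequence, the 3-connected planar graphs that exclude an apex ladder as a minor have polylogarithmic span and near-linear polyline area. Finally, we construct graphs with nests of size $O(\log n)$ that need height $\Omega(n/\log n)$.

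## 1 Introduction

Every $n$-vertex planar graph has a crossing-free drawing of height $O(n)$ and area $O(n^2)$, and nested triangles show that both bounds are tight [7, 11]. Which planar graphs can do better? For area, Biedl [3] describes this as a long-standing open problem. Bekos et al. [2] study the corresponding question for the *span* of weakly leveled planar drawings, which is the largest difference between the levels of two adjacent vertices.

The known answers concern particular classes. Graphs of treewidth 2 have span $O(\sqrt n)$ and polyline area $O(n^{3/2})$ [2, 3]. Cycle-trees have span $O(\log n)$ [2]. For trees, maximal outerplanar graphs, and Halin graphs, the optimal height is within a constant factor of the pathwidth [1, 5, 6].

The usual structural parameters give no general answer. Let $F_j$ be the *apex ladder*, a $2\times j$ grid together with a vertex adjacent to all its vertices. It is the graph of 1-fused stacked cycles from [2, 3]. It is 2-outerplanar and has bounded pathwidth, yet it needs linear span and quadratic area.

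Nested triangles and apex ladders share one feature. A *nest* of size $k$ in a plane graph is a sequence of cycles $C_1,\dots,C_k$ such that $C_i$ lies in the closed disk bounded by $C_{i+1}$ and shares at most one vertex with $C_{i+1}$. The *nest number* of a plane graph is the largest size of a nest. For a planar graph, we take the minimum over all embeddings.

**Our contributions.** We show that the nest number governs planar drawings at both ends of the scale.

- In Section 3, we prove that sublinear span, sublinear height, and subquadratic polyline area are each equivalent to sublinear nest number (Theorem 3 and Corollary 8). No assumption is made on degrees, treewidth, or connectivity. This answers the area question above for polyline drawings.
- In Section 4, we draw every plane graph with nest number $k$ and pathwidth $p$ with height $O((k+1)p)^{k+1}$ (Theorem 9). Hence pathwidth and nests are the only obstructions to bounded height (Corollary 14). For 3-connected graphs in a minor-closed class, the worst-case span is either at most polylogarithmic or linear, and apex ladders decide which (Corollary 15).
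- In Section 5, we construct graphs with nest number and pathwidth $O(\log n)$ that need height $\Omega(n/\log n)$ (Theorem 16). So a small nest number alone guarantees at most a logarithmic saving, and the bound of Section 4 cannot be made polynomial.

**Remarks.** The closest earlier general upper bound is due to Dolev, Leighton, and Trickey [11]. They draw a graph of maximum degree four orthogonally in area $O(nF)$ when every vertex is within distance $F$ of the outer face. Their edges need not be $y$-monotone, and apex ladders show that the result fails without a degree bound. Biedl et al. [4] give general lower bounds on height through homotopy height, but these can be far from the optimum. For 2-trees, Sabaei et al. [18] recently settled the edge-length ratio problem posed in [2]; their construction does not bound the span.

The term nest comes from Hernández-Vélez, Salazar, and Thomas [14]. Our definition contains their 0-nests and 1-nests, and also lets the shared vertex change along the sequence. We use fundamental cycles as in Lipton and Tarjan [16], and the decomposition of a polygon along a main path as in [3, 5]. The gadget in Section 5 builds on the use of $K_{2,r}$ in [2, 13].

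## 2 Preliminaries

Input graphs are simple and connected, with $n\ge3$ vertices. Auxiliary graphs may have parallel edges but no loops; two parallel edges form a cycle.

A *weakly leveled planar drawing* is a planar drawing with integer $y$-coordinates in which every edge is horizontal or strictly $y$-monotone. It is *leveled* if no edge is horizontal. Its *height* is the largest difference of $y$-coordinates between two vertices. Its *span* is the largest such difference between adjacent vertices. A *polyline grid drawing* is planar and has its vertices and bends at grid points.

A leveled planar drawing of height $h$ can be made straight-line without changing the $y$-coordinates [17]. It also yields a polyline grid drawing of area $O(nh)$: on each level, move the vertices and edge crossings to consecutive grid points. A graph with a weakly leveled planar drawing of span $s$ has planar edge-length ratio at most $2s+1$ [10, Lemma 4].

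Note that a vertex lying on two cycles of a nest lies on all cycles between them. The following lemma is the standard lower bound.

**Lemma 1.** *Suppose that a drawing contains a nest of size $k$. If it is a polyline grid drawing, its width and height are at least $k$. If it is weakly leveled planar, its span is at least $k^2/(3n)$.*

*Proof.* A topmost or a bottommost point of $C_i$ lies strictly inside $C_{i+1}$. Hence $C_i$ has height at least $i$, and the same argument applies to width. The spans of the edges of $C_i$ therefore sum to at least $2i$. The cycles are edge-disjoint, and there are at most $3n$ edges. ∎

**Escapes.** The *radial graph* of a plane graph $H$ joins each face to its incident vertices. An *escape* from an inner face $f$ is a pair of paths in the radial graph from $f$ to the outer face that share no vertex of $H$. They may share faces. Its *length* is the number of vertices of $H$ that it uses.

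**Lemma 2.** *Let $k$ be the largest size of a nest enclosing $f$, and let $\lambda$ be the minimum length of an escape from $f$. Then $k\le\lambda\le2k$.*

*Proof.* Two faces that share an edge share both its ends. So no single vertex separates $f$ from the outer face $o$, and escapes exist by Menger's theorem.

Given a nest and an escape, consider the last vertex of $C_i$ on each of the two paths. When $i$ increases, neither vertex moves backward and at least one moves forward. Hence $k\le\lambda$.

A shortest escape is a minimum-cost flow of value 2 in which every vertex has capacity and cost 1. By integral duality, there are integers $\pi(g)$ for the faces and $z_v\ge0$ for the vertices such that $\pi(f)=0$,
$$\lambda=2\pi(o)-\sum_v z_v,\qquad\text{and}\qquad \pi(g')-\pi(g)\le1+z_v\ \text{ whenever $g,g'$ are incident to $v$.}$$

For $1\le i\le\pi(o)$, let $O_i$ be the component containing $o$ of the dual subgraph induced by the faces with $\pi\ge i$. Let $I_i$ be the component containing $f$ of the dual minus $O_i$. Both $I_i$ and its complement are connected, so $I_i$ is the interior of a cycle $C_i$. Moreover, $I_i\subseteq I_{i+1}$. Every edge of $C_i$ has a face with $\pi<i$ inside and a face with $\pi\ge i$ outside.

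A vertex $v$ on $C_i$ and $C_j$, with $i<j$, therefore has $z_v\ge j-i$. Writing $a_i=|V(C_i)\cap V(C_{i+1})|$, we get $\sum a_i\le\sum z_v$. Thus
$$\lambda\le2+\sum_{i<\pi(o)}(2-a_i)\le2+2\,|\{i:a_i\le1\}|.$$
The cycle $C_1$ and the cycles $C_{i+1}$ with $a_i\le1$ form a nest, so $\lambda\le2k$. ∎

**Numberings.** Let $H$ be a plane graph with two *poles*, joined by an edge of the outer face. A *weak numbering* gives each vertex a real value so that every non-pole has a higher and a lower neighbor. It is a *numbering* if, in addition, adjacent vertices have different values. A path is *monotone* if its values are strictly monotone. The *range* of a vertex set is the smallest interval containing its values.

We use two standard facts [8, 9, 15].

- Every 2-connected $H$ has a numbering with distinct values.
- If $H$ has a numbering with $N$ values, then $H$ is 2-connected and every face is bounded by two monotone paths. Moreover, $H$ has an embedding-preserving leveled planar drawing of height less than $N$.

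**Rooms.** Suppose that $H[X]$ is 2-connected and that one of its inner faces contains vertices of $H$. Suppose also that all faces of $H$ inside it have length at most 3. The set $K$ of these vertices is a *room*. Its boundary cycle $\partial K$ has no chord inside. Consequently, $K$ is connected and every vertex of $\partial K$ has a neighbor in $K$. We write $\overline K$ for the subgraph drawn in the closed disk bounded by $\partial K$.

## 3 Sublinear Span and Height

Our main result is the following.

**Theorem 3.** *For every $\varepsilon>0$ there is $\delta>0$ such that every $n$-vertex plane graph with nest number $k$, where $k+1\le\delta n$, has an embedding-preserving leveled planar drawing of height at most $\varepsilon n$.*

We try to split the graph repeatedly, along short paths, into rooms that can use the same levels. If this fails, we find many nested paths attached to the boundary of one room. These cut off many small rooms, which can also share levels. We then start again on what remains.

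### 3.1 Reduction to Triangulations

**Lemma 4.** *An $n$-vertex plane graph $G$ with nest number $k$ is a plane subgraph of a simple triangulation $G'$ with at most $13n$ vertices and nest number $O(\sqrt{(k+1)n})$.*

*Proof.* In each face $g$, of length $\ell_g$, insert a cycle of length $2\ell_g$ along the boundary, called a ring. It has one vertex per corner, adjacent to the vertex of that corner. It also has one vertex per side of an edge, adjacent to both ends of that edge.

Triangulate the other side of each ring by repeated halving. Then every arc of the ring contains the vertices of a path of length $O(\log\ell_g)$ between its ends. As the outer face of $G'$, choose a triangle on the ring in the outer face of $G$.

Consider a nest of $G'$ of size at least 2. Its second cycle encloses some triangle and all three neighboring triangles. So it encloses a triangle $T$ with two ring vertices. Let $f$ be the face of $G$ containing $T$. Take an escape from $f$ in $G$ of length at most $2k$, or an empty one if $f$ is the outer face.

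In each face visited, link the corners where the escape enters to those where it leaves by disjoint arcs of the ring, in any pairing. Start at the two ring vertices of $T$ and end at two outer vertices of $G'$. After shortening the arcs, we have an escape from $T$ of length $2k+O(\sum\log\ell_g)$. The sum has at most $2k+2$ terms, and $\sum\ell_g\le6n$. By the Cauchy–Schwarz inequality, this length is $O(\sqrt{(k+1)n})$. Now apply Lemma 2. ∎

### 3.2 Splitting a Room

In Sections 3.2 and 3.3, $G$ is a simple triangulation with nest number $k$. We maintain a numbering of an induced subgraph that contains the outer triangle. The components of the unnumbered vertices are rooms. To *fill* a room is to extend the numbering to it.

A room $K$ *spans* an open interval $I$ if $\partial K$ has values on both sides of $I$ and none in $I$. The vertices of $\partial K$ above $I$ form a path, the *ceiling*. Those below $I$ form the *floor*. Let $G(K,I)$ be obtained from $\overline K$ by contracting the ceiling to a pole $s$ and the floor to a pole $t$. This graph has no loops, and all its faces are cycles of length 2 or 3. Its outer face is bounded by its only two $st$ edges.

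**Observation 5.**

(a) *A room $K$ spanning $I$ can be filled with $|K|$ values from $I$. If it can be filled with $r$ values from $I$, then any $r$ values from $I$ will do.*

(b) *Suppose that part of $K$ has been numbered. Suppose that the numbered vertices of $\overline K$ are partitioned into classes with disjoint ranges, each inducing a forest in $\overline K$. Then every room within $K$ spans an interval between two consecutive ranges.*

Part (a) holds because $G(K,I)$ is 2-connected. Part (b) holds because a boundary cycle must meet two classes.

**Lemma 6.** *Let $K$ be a room with $m$ vertices that spans $I$. Suppose that $G(K,I)$ has nest number at most $\kappa$ and that $m\ge240\kappa$. The numbering can be extended to at most six induced paths of $K$, with at most $6\kappa$ vertices in total, that are monotone and have disjoint ranges in $I$. These ranges cut $I$ into at most seven intervals.*

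*Each new room can be assigned to one of these intervals, which it spans, so that $\sum_i m_i\le\frac{199}{200}m$. Here $m_i$ is the size of the largest room assigned to the $i$-th interval.*

*Proof.* We work in $G(K,I)$. By Lemma 2, every inner face is joined to $s$ and $t$ by two disjoint paths with at most $2\kappa$ vertices in total. In particular, a shortest path from $s$ has at most $2\kappa$ vertices.

An *$s$-lens* is an open disk bounded by two parallel edges between $s$ and a vertex of $K$, its *apex*. Define $t$-lenses in the same way. The boundaries of an $s$-lens and a $t$-lens share at most one vertex, and both poles are on the outer face. So the two lenses are disjoint. By symmetry, assume that the $t$-lenses contain at most $m/2$ vertices altogether.

Let $D$ be an inclusion-minimal $s$-lens containing more than $m/8$ vertices. If there is none, let $D$ be the disk bounded by the outer cycle.

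*Choosing a cycle.* Take a breadth-first search tree rooted at $s$ that contains one of the two edges bounding $D$. The boundary of $D$ is then a fundamental cycle. Choose a fundamental cycle $Z_0$ in the closure of $D$ that encloses more than $m/8$ vertices and has an inclusion-minimal interior.

Let $f$ be the face inside $Z_0$ at its non-tree edge. Every vertex inside $Z_0$ is inside the fundamental cycle of another edge of $f$, or on the tree path from $s$ to a corner of $f$. So one of these at most two smaller cycles, $Z$, encloses at least $(m/8-6\kappa)/2\ge m/20$ vertices. By minimality, it encloses at most $m/8$.

Let $A$ be a largest component inside $Z$. If $|A|\ge m/200$, replace $Z$ by the boundary cycle of $A$. In either case, $Z$ has at most $4\kappa$ vertices and consists of at most two disjoint shortest paths joined end to end. For the boundary of $A$, this holds because it visits its vertices in their order along the old cycle, and shortest paths are induced up to parallel edges.

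*Numbering the paths.* Apply Lemma 2 to a face inside $Z$. We obtain disjoint paths $P$ from $s$ and $Q$ from $t$ that meet $Z$ only at their ends $a$ and $a'$. They have at most $2\kappa$ vertices in total, and we may take them induced, up to parallel edges. If $s\in Z$ then $a=s$, and if $t\in Z$ then $a'=t$.

Assign decreasing values in $I$, in this order, to:

1. $P-s$, towards $a$;
2. the interior of one arc of $Z$, from $a$ to $a'$;
3. the interior of the other arc, from $a$ to $a'$;
4. $Q-t$, away from $a'$.

This is a numbering. The interiors of the arcs consist of at most four induced paths, so we have at most six induced paths in all.

Each new room has a neighbor on one of these paths, since $K$ is connected. It also has a neighbor off that path, since the path is induced. So it spans one of the resulting intervals.

*Assigning the rooms.* Suppose first that $|A|<m/200$, and assign the rooms arbitrarily. The rooms inside $Z$ have total size at least $m/20$, and at most seven of them contribute to $\sum m_i$. Thus $\sum m_i\le m-3m/200$.

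Now suppose that $|A|\ge m/200$. Call an interval *middle* if it lies below the ceiling and $P$, and above $Q$ and the floor. The room $A$ is adjacent to $a$ and $a'$, so it spans every middle interval. Any other room spans some middle interval, unless all its neighbors in $G(K,I)$ lie on $P$ or all lie on $Q$.

The rooms attached only to $Q$ lie in $t$-lenses, so their total size is at most $m/2$. The rooms attached only to $P$ lie in the largest $s$-lens whose apex is the second vertex $v$ of $P$. We claim that this lens contains at most $m/8$ vertices.

The claim is clear if $D$ is the whole disk. Otherwise, $Q$ avoids $s$ and reaches the closure of $D$, so it contains the apex of $D$. Then $P$ avoids that apex, and so $v$ lies strictly inside $D$. The claim follows from the minimality of $D$.

Therefore the rooms other than $A$ that span a middle interval have total size at least
$$m-m/2-m/8-m/8-6\kappa\ge m/5.$$
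If one of them has at least $m/200$ vertices, assign it and $A$ to the same interval. The smaller of the two does not contribute to $\sum m_i$. Otherwise, any assignment gives $\sum m_i\le m-m/5+7m/200$. ∎

### 3.3 Filling a Room

A room $K$ has $b\ge2$ *walls* if the vertices of $\partial K$ can be partitioned into $b$ monotone subpaths with disjoint ranges. Fix $0<\varepsilon\le1/2$ and set
$$d=\lceil200\ln(1/\varepsilon)\rceil,\qquad \eta=(\varepsilon/8)^{d+1}.$$

**Lemma 7.** *For all integers $r\ge0$ and $b\ge2$ there is $\delta(r,b)>0$ with the following property. Every room $K$ with at most $b$ walls and $k+1\le\delta(r,b)|K|$ can be filled with at most $\big(56\varepsilon+(1-\eta/4)^r\big)|K|$ new values.*

*Proof.* We use induction on $r$. The case $r=0$ is Observation 5(a). For $r\ge1$, put
$$m=|K|,\qquad q=2(b+6d)+1,\qquad w=\lceil1/(\varepsilon\eta)\rceil,\qquad \tau=\varepsilon\eta m/(2q).$$
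Choose $\delta(r,b)$ small enough that the hypothesis implies
$$\eta m\ge2(k+1),\qquad \eta m\ge12wm/\tau,\qquad k+1\le\delta(r-1,2q+4)\,\tau.\tag{1}$$
This is possible because $m\ge1/\delta(r,b)$ and $m/\tau$ does not depend on $m$.

Let $\theta_j=\eta m/\varepsilon^j$. Assign $K$ to an interval between two consecutive wall ranges, and give it depth 0. Process a room $K'$ of depth $j<d$, assigned to an interval $I'$, as follows.

- If $G(K',I')$ has nest number greater than $\theta_j$, call $K'$ *blocked*.
- Otherwise, if $|K'|<240\theta_j$, leave it as it is.
- Otherwise, apply Lemma 6 with $\kappa=\theta_j$, and give the new rooms depth $j+1$.

**Case 1: no room is blocked.** By Observation 5(a), rooms assigned to the same interval can share their values. By downward induction on $j$, a room $K'$ of depth $j$ can be filled within its interval with at most
$$(199/200)^{d-j}|K'|+240\cdot8^{d-j}\theta_d$$
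values. For $K$, this is at most $\varepsilon m+30\varepsilon m$.

**Case 2: a room $K'$ of depth $j$ is blocked.** Put $\theta=\theta_j\ge\eta m$. Keep only the splits of the ancestors of $K'$, and undo the others. The kept splits number at most $6d$ paths, with at most $6\sum_{i<j}\theta_i\le12\varepsilon\theta$ vertices.

Call these paths and the walls of $K$ *blocks*. They are monotone, induced in $\overline K$, and have disjoint ranges. Hence every monotone path in $\overline K$ meets each block in a subpath of that block.

*Finding rungs.* Take a nest of size greater than $\theta$ in $G(K',I')$. The cycles through a given pole form a final segment of the nest, because the poles are on the outer face. After discarding the last cycle, we may therefore assume by symmetry that all cycles avoid $t$.

The cycles that are also cycles of $G$ form an initial segment, and they form a nest of $G$. So there are at most $k$ of them. Each remaining cycle corresponds to a *rung*: a path with nonempty interior in $K'$ and two distinct ends on the ceiling of $K'$.

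By (1), there are at least $\theta/2$ rungs. Their interiors are disjoint, and they are nested. In particular, the subpaths of the ceiling between their ends are nested. By shortcutting along chords, we may assume that the interior of each rung is an induced path.

*Separating the ends.* The ceiling of $K'$ consists of two monotone paths. Cut each block at most once, so that every block meets the ceiling in at most one subpath.

By nestedness, the rungs with both ends in one block all use the same block, and their ceiling subpaths share an edge. Cut the block at that edge. There are now at most $q$ blocks, and every rung has its ends in different blocks.

*Numbering a few rungs.* Divide the rungs, in order, into groups of $w$, ignoring an incomplete last group. Pick a shortest rung from every other group. The picked rungs have at most $m/w\le\varepsilon\theta$ interior vertices in total. Their interiors are pairwise nonadjacent, because other rungs separate them.

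For each picked rung, choose an interval between consecutive block ranges that separates the values of its ends. Number its interior monotonically in that interval. Use disjoint ranges for different rungs.

*Small rooms.* The picked rung interiors placed in the same interval form a class that induces a forest. Together with the blocks, this gives at most $2q$ classes. By Observation 5, all rooms within $K$ that have at most $\tau$ vertices can be filled using a total of $2q\tau\le\varepsilon\theta$ values.

*Large rooms.* At most $m/\tau$ rooms within $K$ have more than $\tau$ vertices. Each lies on one side of every picked rung, so it contains vertices of at most $3w$ rungs. By (1), at least $\theta/2-3wm/\tau\ge\theta/4$ rungs avoid all large rooms. The large rooms therefore have total size at most $m-\theta/4$.

The boundary of a large room meets at most $q$ blocks and at most two picked rung interiors. Each of its two monotone sides meets each of these in a subpath. So the room has at most $2q+4$ walls. By (1), the induction hypothesis applies to it.

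The total number of new values is at most
$$14\varepsilon\theta+\big(56\varepsilon+(1-\eta/4)^{r-1}\big)(m-\theta/4)\le\big(56\varepsilon+(1-\eta/4)^r\big)m.\qquad∎$$

*Proof of Theorem 3.* Apply Lemma 4 and number the outer triangle of $G'$ with three values. The other vertices form a room with three walls and between $n$ and $13n$ vertices. If $\delta$ is small enough, Lemma 7 applies to this room with $r=\lceil4\ln(1/\varepsilon)/\eta\rceil$. We obtain height at most $57\varepsilon\cdot13n+2$. Rescaling $\varepsilon$ completes the proof. ∎

The number of walls stays below $2^{O(r)}$ throughout the induction. So one can take $\delta=2^{-2^{O(\log^2(1/\varepsilon))}}$.

**Corollary 8.** *For a family of planar graphs, with $n$ denoting the number of vertices, the following are equivalent.*

1. *The nest number is $o(n)$.*
2. *There are weakly leveled planar drawings of span $o(n)$.*
3. *There are straight-line leveled planar drawings of height $o(n)$.*
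4. *There are polyline grid drawings of area $o(n^2)$.*

*Proof.* Theorem 3 and straightening give (1)⇒(3). Statement (3) implies (2) and (4). Each of these implies (1) by Lemma 1. ∎

## 4 Bounded Nest Number

For a small nest number, a different construction gives much more.

**Theorem 9.** *There is a constant $C$ such that every plane graph $G$ with nest number $k$, pathwidth $p$, and faces of length at most $\ell$ has an embedding-preserving leveled planar drawing of height at most*
$$\big(C\,(k+1)\min\{p,\log_2\ell\}\big)^{k+1}.$$

### 4.1 Trees and Polygons

**Lemma 10.** *Let the vertices of a plane graph $H$ be partitioned into trees of diameter at most $r$, with the poles as single-vertex trees. Suppose that every leaf of a nontrivial tree has a neighbor in another tree. If contracting the trees gives a graph with a weak numbering with $N$ values, then $H$ has a numbering with $O((r+1)N)$ values.*

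*Proof.* Assume that the values are integers. Break ties between adjacent trees with a proper 5-coloring of the contracted graph.

In each non-pole tree, choose $u$ with a neighbor in a higher tree and $u'$ with a neighbor in a lower tree. Give the path from $u$ to $u'$ the offsets $0,-1,-2,\dots$. Then repeatedly add a path from the treated part to an untreated leaf. Let the offsets increase by one at each step if that leaf has a neighbor in a higher tree, and decrease by one otherwise.

All offsets lie in $[-r,r]$. Give each vertex $2r+1$ times the value of its tree, plus its offset. This is a weak numbering. A 5-coloring of $H$ breaks the remaining ties. ∎

Consider a triangulated polygon with a distinguished boundary edge, its *base*. Its *order* is 0 if it consists of the base alone. Otherwise, the triangle on the base leaves two subpolygons, of orders $\sigma_1\ge\sigma_2$, and the order is $\max\{\sigma_1,\sigma_2+1\}$.

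A polygon of order $\sigma\ge1$ contains two subpolygons of order $\sigma-1$ on edge-disjoint parts of its boundary. In particular, it has at least $2^\sigma$ boundary edges.

**Lemma 11.** *Let $R$ be a triangulated polygon of order at most $\sigma$ with base $xy$. Let $\Gamma$ be a cycle through $xy$ that encloses $R$ and meets it only in $xy$. Suppose that the vertices of $\Gamma$ have values. Let $J$ be a set of $4\sigma$ consecutive integers, with values of $\Gamma$ on both sides and none within its range.*

*One can add vertices and edges in the face between $R$ and $\Gamma$, and choose a matching $M$ on the vertices not on $\Gamma$, so that the following holds. After contracting $M$, these vertices can be given values in $J$ such that each has a higher and a lower neighbor.*

*Proof.* We use induction on $\sigma$, and may assume that $R$ contains a triangle. Starting from $e_0=xy$, always pass to the base of the subpolygon of larger order. This gives edges $e_0,e_1,\dots$ that end at a boundary edge. The triangles between them form a strip with two rails, one starting at $x$ and one at $y$. The *side polygons* attached to the rails have order at most $\sigma-1$.

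Call a vertex *high* if its value is at least $\max J-1$, and *low* if it is at most $\min J+1$. If $x$ and $y$ are both high or both low, let $f_0=e_0$. Otherwise, let $f_0=e_1$. Give the new end of $e_1$ the value $\max J$ if its other end is high, and $\min J$ otherwise. The new end then lies between its neighbors $x$ and $y$. The third edge of the first triangle has a high and a low end; enclose its side polygon with a parallel edge.

Suppose that $f_j$ is not the last edge of the sequence. Assume that both its ends are high, the other case being symmetric. With suitable names, $f_j=ax_0$, and the next edges are $ax_1,\dots,ax_r,a'x_r$. If the sequence stops at $ax_r$, add a new vertex $a'$ adjacent to $a$ and $x_r$.

Put $f_{j+1}=a'x_r$ in $M$ and give it the value $\min J$. Give $x_1,\dots,x_{r-1}$ the value $\max J-1$. Outside the side polygons, add a new edge $aa'$ and new edges $x_ix_r$ for $0\le i<r$. Each of $x_1,\dots,x_{r-1}$ now has the higher neighbor $a$ and the lower neighbor $x_r$. Each side polygon of this part lies in its own triangle or digon, which has a high and a low vertex.

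Every matched pair has a neighbor on the opposite side of $J$, and needs one on its own side. The path $\Gamma-xy$ contains a vertex $g$ above $J$ and a vertex $g'$ below $J$. Suppose that $g$ comes first from $x$, the other case being symmetric. Join $g$ to the end on the $x$-rail of each high pair. Join $g'$ to the end on the $y$-rail of each low pair. These edges do not cross.

Finally, apply induction to each side polygon within its triangle or digon, after removing the two largest and the two smallest elements of $J$. ∎

### 4.2 Proof of Theorem 9

Form $G^+$ by adding a *face vertex* in every face of $G$, joined to each corner. All faces of $G^+$ are triangles. Choose its outer triangle at the face vertex $\alpha_0$ of the outer face of $G$. By Lemma 2, every vertex is at distance at most $2k+1$ from $\alpha_0$.

Number the outer triangle. Add two adjacent poles outside it, one joined to its highest vertex and one to its lowest.

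We proceed in rounds, maintaining a plane supergraph of $G$ and a numbering of an induced subgraph. The unnumbered vertices form rooms $K$, and each $\overline K$ is an unchanged part of $G^+$. A round treats all rooms simultaneously, and may change existing values. We describe it for one room $K$.

*Step 1: rings.* Let $\alpha$ be a face vertex on $\partial K$, with neighbors $u$ and $v$ along $\partial K$; possibly $u=v$. Let $\alpha w_1,\dots,\alpha w_r$ be its edges into $K$, in order. Subdivide $\alpha w_i$ by a vertex $a_i$. Add the path $u,a_1,\dots,a_r,v$ and the edges $a_iw_{i+1}$. We call $a_1,\dots,a_r$ the *ring* of $\alpha$.

Replacing each face vertex of $\partial K$ by its ring gives a cycle $B$, which bounds a triangulated disk $\Delta$.

*Step 2: trees.* Take a breadth-first search forest of $\Delta$ with one tree rooted at each vertex of $B$. Choose it so that each $w_i$ is a child of a ring vertex that subdivides an edge to $w_i$. The depth is at most $2k+1$.

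A vertex is *active* if it, or one of its descendants, has a neighbor in another tree. All roots are active. We will number exactly the active vertices of $\Delta$.

Contract the trees, delete loops, and merge parallel edges. No face gets longer, so the result $Q$ is a triangulated polygon with boundary $B$, or a single edge.

*Step 3: core vertices.* A ring vertex is *core* if it has a neighbor in $Q$ outside its own ring. Both ends of a ring are core. Let $c,c'$ be consecutive core vertices of a ring. No edge of $Q$ separates a core vertex from the vertices outside its ring, so no edge crosses $cc'$. Hence $cc'$ is an edge of $Q$. It is the base of a *pendant polygon*, formed by the ring vertices from $c$ to $c'$.

Delete the edges from $\alpha$ to the non-core vertices of its ring. Consider the old numbered graph together with the core vertices, their edges to face vertices, and the edges of $Q$ among these vertices. Each face vertex forms a star with its core vertices. Contracting these stars gives a supergraph of the old numbered graph on the same vertices. Lemma 10 therefore numbers the core vertices, at the cost of a constant factor in the number of values.

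*Step 4: the other active vertices.* Let $\sigma$ be the largest order of a pendant polygon. Take the values to be consecutive integers and multiply them by $4\sigma+1$. Apply Lemma 11 to each pendant polygon, with $\Gamma$ the triangle $\alpha cc'$. The additions lie in the face between $\alpha$ and its ring, so they do not cross $G$.

Apply Lemma 10 to undo the matchings. Apply it again to the trees of active vertices, merging trees from different rooms that have the same root. These trees have diameter at most $4k+2$.

Altogether, the round multiplies the number of values by $O((k+1)(\sigma+1))$.

An inactive vertex has all its neighbors in its own tree. Hence, for every new room $K'$, all vertices of $\overline{K'}$ lie in one tree. Every triangle of $\Delta$ at a ring vertex meets two trees. So $\overline{K'}$ is an unchanged part of $G^+$, as required.

Two claims complete the proof.

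**Claim 12.** *No room remains after $k+1$ rounds.*

*Proof.* Let $O$ consist of the vertices of $G$ on $\partial K$ and all vertices $w_i$. Each tree contains at most one vertex of $O$.

Let $\Omega$ be the set of triangles of $\overline K$ that contain no face vertex of $\partial K$. The edges lying on exactly one triangle of $\Omega$ form a subgraph of $G[O]$ in which all degrees are even. Every new room $K'$ lies within $\Omega$. So a cycle of this subgraph encloses $K'$, and it shares at most one vertex with $\overline{K'}$.

A room that remains after $j$ rounds is therefore enclosed by $j$ cycles of $G$, one from each round, and these form a nest. Hence $j\le k$. ∎

**Claim 13.** *Every pendant polygon has order at most $\min\{\log_2\ell,\ 8p+7\}$.*

*Proof.* The first bound holds because a ring has at most $\ell$ vertices.

For a set $S$ of roots, let $G_S$ be the subgraph of $G$ induced by two kinds of vertices: those in the trees rooted in $S$, and those adjacent in $\Delta$ to a face vertex or ring vertex of these trees. If $S$ is connected in $Q$, then $G_S$ is nonempty and connected. If $S$ and $S'$ are at distance at least 3 in $Q$, then $G_S$ and $G_{S'}$ are disjoint.

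We show by induction that $G_R$ has pathwidth at least $j$ whenever $R$ is a subpolygon of order at least $8j$. The case $j=0$ is trivial.

A polygon of order $\sigma\ge2$ contains four subpolygons of order $\sigma-2$ on edge-disjoint parts of its boundary. The second of them avoids both ends of the base.

For $j\ge1$, choose three of these four subpolygons of $R$, say $R_1,R_2,R_3$. In each $R_i$, pass three times to a subpolygon that avoids the current base. This gives $S_i\subseteq R_i$ of order at least $8j-8$, at distance at least 3 from the base of $R_i$.

Deleting the non-base vertices of $R_i$ from $R$ leaves a connected set. This set contains the other two $S$'s and is at distance at least 3 from $S_i$. So any two of $G_{S_1},G_{S_2},G_{S_3}$ lie in a connected subgraph of $G_R$ that avoids the third.

In a path decomposition of $G_R$, each $G_{S_i}$ has at least $j$ vertices in some bag. The middle one of these three bags also meets the connected subgraph that contains the other two. It therefore has at least $j+1$ vertices. ∎

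After at most $k+1$ rounds, a plane supergraph of $G$ is numbered with the number of values stated in Theorem 9. ∎

### 4.3 Consequences

A graph with a weakly leveled planar drawing of height $h$ has pathwidth $O(h)$ [2, 12]. In a drawing of a triangulation, an edge of the outer triangle has span equal to the height. Together with the proof of Lemma 1, Theorem 9 gives the following.

**Corollary 14.** *A family of planar graphs has leveled planar drawings of bounded height if and only if it has bounded pathwidth and bounded nest number. The minimum span of a maximal planar graph with nest number $k$ is at least $k$ and at most $k^{O(k)}$, for $k\ge2$.*

For 3-connected graphs, the nest number is controlled by the graph that gives the linear lower bound in [2].

**Corollary 15.** *A 3-connected planar graph with no $F_j$ minor has a leveled planar drawing of height $(j\log n)^{O(j^2)}$. Hence every minor-closed class of planar graphs satisfies exactly one of the following.*

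- *It contains all apex ladders, which need linear span and quadratic area.*
- *Its 3-connected members have polylogarithmic height, span, and planar edge-length ratio, and polyline area $n\log^{O(1)}n$.*

*Proof.* Let $m=3j$. By Theorem 9, it suffices to show that a nest of size $m^2$ in a 3-connected plane graph yields an $F_j$ minor.

Such a nest contains either $m$ cycles through a common vertex $z$ or $m$ disjoint cycles. In the first case, there are two disjoint paths that avoid $z$ and join the innermost cycle to the outermost one.

In the second case, take three disjoint paths between the innermost and outermost cycles, and contract one of them to a vertex $z$. Each cycle contains a subpath that runs around the annulus from one side of the contracted path to the other.

In both cases we obtain nested cycles $C_1,\dots,C_m$ that share only $z$, and two disjoint paths across them that avoid $z$. Delete all other edges. Cut open at $z$, the region between $C_1$ and $C_m$ is a disk. The cycles cross it from left to right, and the two paths cross it from bottom to top.

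Let $u_i$ and $v_i$ be the left and right neighbors of $z$ on $C_i$. The boundary of the face between $zu_i$ and $zu_{i+1}$ contains a path $P_i$ from $u_i$ to $u_{i+1}$ that avoids $z$. This path lies between $C_i$ and $C_{i+1}$, and weakly to the left of the left crossing path. Define $Q_i$ in the same way on the right. Then $\bigcup P_i$ and $\bigcup Q_i$ are disjoint.

For $i=2,5,\dots,3j-1$, put $U_i=P_{i-1}\cup P_i$ and $V_i=Q_{i-1}\cup Q_i$. These sets are connected, pairwise disjoint, and adjacent to $z$. A subpath of $C_i-z$ joins $U_i$ to $V_i$ and has no interior vertex in $\bigcup P_h\cup\bigcup Q_h$. Subpaths of $P_{i+1}$ and $Q_{i+1}$ join $U_i$ to $U_{i+3}$ and $V_i$ to $V_{i+3}$. This is an $F_j$ minor. ∎

## 5 A Lower Bound

The last result shows that neither upper bound can be polynomial in the nest number and the pathwidth.

**Theorem 16.** *For every $d\ge1$ there is a planar graph with $n=\Theta(d\,2^d)$ vertices, nest number at most $d+3$, and pathwidth $O(d)$, all of whose polyline grid drawings have width and height at least $2^d=\Omega(n/\log n)$.*

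*Proof.* Let $T_{-1}$ be an edge whose ends are its poles. For $d\ge0$, let $r=2^{d+1}$. Take poles $s,t$ and a path $z_1,\dots,z_{2r+1}$, and join every $z_i$ to both poles. Obtain $T_d$ by replacing each of the two edges between the middle vertex $v=z_{r+1}$ and the poles by a copy of $T_{d-1}$.

Our graph consists of two copies of $T_d$ with their poles identified. It has $\Theta(d\,2^d)$ vertices. Deleting $s,t,v$ from $T_d$ leaves two paths and two copies of $T_{d-1}$ without their poles. So the pathwidth is $O(d)$.

In the natural embedding, every inner face of $T_d$ is joined to $s$ and $t$ by radial paths that share no vertex and use at most $d+3$ vertices. Three vertices suffice for a face outside the two subcopies. For a face inside one of them, extend the path ending at $v$ by one vertex. Lemma 2 now bounds the nest number.

Before the replacement, the graph is 3-connected. Its only face incident to both poles is bounded by $D_1$, where $D_i=(s,z_i,t,z_{2r+2-i})$. Call a drawing of $T_d$ *proper* if $v$ is inside $D_1$. In that case, $D_1,\dots,D_r$ are nested, and $D_r$ encloses both subcopies.

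Any connected subgraph outside a copy and adjacent to both its poles lies on the side of its cycle $D_1$ that does not contain its middle vertex. Hence the subcopies of a properly drawn copy are properly drawn. For the same reason, at least one of the two copies of $T_d$ in our graph is properly drawn.

We show by induction that a proper drawing of $T_d$ has height at least $2^{d+1}$ or satisfies $|y(s)-y(t)|\ge2^d$.

Suppose that $D_r$ has a point above both poles or below both poles. Then each of $D_{r-1},\dots,D_1$ extends at least one unit further, so the height is at least $r=2^{d+1}$.

Otherwise, $D_r$ and its interior lie in the horizontal strip between the poles. For $d=0$, this strip has height at least 1. For $d\ge1$, we are done if a subcopy has height at least $2^d$. If neither does, then $y(v)$ differs from both $y(s)$ and $y(t)$ by at least $2^{d-1}$ and lies between them.

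The argument for the width is the same. ∎

## 6 Conclusions and Open Problems

Linear span, linear height, and quadratic polyline area all have the same cause, namely a nest of linear size in every embedding. Bounded height is characterized by nests together with pathwidth. Several questions remain.

- Corollary 8 covers straight-line height, but not straight-line area. Does nest number $o(n)$ imply a straight-line grid drawing of area $o(n^2)$?
- The saving in Theorem 3 grows much more slowly than the logarithmic saving permitted by Theorem 16. Is height $O\big(n/\log(2+n/(k+1))\big)$ always achievable?
- For triangulations, can the bound $k^{O(k)}$ of Corollary 14 be improved to $2^{O(k)}$?
- Outerplanar graphs have bounded span but unbounded pathwidth. Is there a structural characterization of bounded span for general planar graphs?
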